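# Separation of variables in three critical subsystems of the Sokolov–Tsiganov gyrostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Sokolov–Tsiganov gyrostat without gyrostatic momentum, Ryabov found four critical subsystems and asked for an algebraic separation of variables in them. We obtain it for the first three subsystems, for every nonzero deformation parameter. The first two lead to Abel–Jacobi equations of genus two, and the third to two independent elliptic equations. We also find invariant relations and a separation for the subsystem that replaces these three when the gyrostatic momentum is nonzero. All phase variables are expressed by radicals. In the genus two cases a regular integral manifold is identified with the set of real lines on an intersection of two quadrics. This gives an exact criterion for the existence of motions and the number of tori.

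**Keywords:** Kirchhoff equations, critical subsystem, separation of variables, pencil of quadrics, Liouville tori.

**MSC:** 70E17, 70E40, 70H06.

## 1. Introduction

In 2002 Sokolov and Tsiganov [1] found a Lax pair for the Kirchhoff equations

$$\dot M=M\times\frac{\partial H}{\partial M}+\alpha\times\frac{\partial H}{\partial\alpha}+\beta\times\frac{\partial H}{\partial\beta},\qquad \dot\alpha=\alpha\times\frac{\partial H}{\partial M},\qquad \dot\beta=\beta\times\frac{\partial H}{\partial M}\tag{1.1}$$

with the Hamiltonian

$$H=M_1^2+M_2^2+2M_3^2+2\lambda M_3-2(\alpha_1+\beta_2)+2\varepsilon(M_2\alpha_3-M_3\alpha_2+M_3\beta_1-M_1\beta_3).$$

Here $\lambda$ is the gyrostatic momentum and $\varepsilon$ is the deformation parameter. At $\varepsilon=0$ this is the Kowalevski gyrostat in two constant fields [2]. We use the standard normalization $|\alpha|=a>0$, $|\beta|=b>0$, $\alpha\cdot\beta=0$, and consider the irreducible case $a\ne b$.

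Write $\tilde x=x-\varepsilon M\times x$ for any vector $x$, and put

$$\gamma=\alpha\times\beta,\qquad w=(M_1,M_2),\qquad \omega=(M\cdot\alpha,\,M\cdot\beta),\qquad \omega_\gamma=M\cdot\gamma .$$

The Hamiltonian and the integrals given by Ryabov [3] become

$$\begin{aligned}
H&=|w|^2+2M_3(M_3+\lambda)-2(\tilde\alpha_1+\tilde\beta_2),\\
G&=|\omega|^2+2(M_3+\lambda)\omega_\gamma-2(b^2\tilde\alpha_1+a^2\tilde\beta_2),\\
K&=|Z|^2-\lambda\big[(M_3+\lambda)|w|^2+2M_1\tilde\alpha_3+2M_2\tilde\beta_3+2\varepsilon^2\omega_\gamma-\varepsilon^2(a^2+b^2)M_3\big],
\end{aligned}\tag{1.2}$$

where $Z=\frac12(M_1+iM_2)^2+\tilde\alpha_1-\tilde\beta_2+i(\tilde\alpha_2+\tilde\beta_1)-\frac12\varepsilon^2(a^2-b^2)$. Their constants $h,g,k$ define the polynomial

$$\Phi(t)=t^4-ht^3+d\,t^2-gt+a^2b^2,$$
$$d=\tfrac14\big[h^2+2\varepsilon^2(a^2+b^2)h+\varepsilon^4(a^2-b^2)^2\big]+a^2+b^2-k-\varepsilon^2g .$$

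For $\lambda=0$, four critical subsystems were singled out in [3]. The first three are

$$\mathcal M_1:\ Z=0;\qquad \mathcal M_2:\ \Phi(-\varepsilon^{-2})=0;\qquad \mathcal M_3:\ L_3=0,\ dL_3=0,$$

where $L_3=[(a^2+b^2)H-2G+\varepsilon^2(a^2-b^2)^2]^2-4(a^2-b^2)^2K$. (We have corrected a sign in $L_3$ and a power of $t$ in $\Phi$.) The fourth subsystem corresponds to multiple roots of $\Phi$. The paper [3] announced bifurcation diagrams for large $\varepsilon$ and left separation of variables open in all four subsystems.

Kharlamov [4] later found invariant relations and outer types for $\mathcal M_1$ and $\mathcal M_3$, and for the fourth subsystem with arbitrary $\lambda$. The case without potential was studied in [5], and special periodic motions were integrated in [6]. For $\varepsilon=\lambda=0$, variables were separated in the third and fourth subsystems [7, 8], and Zotev [9] described the topology of the first one, the Bogoyavlensky case. For $\varepsilon=0$, $\lambda\neq0$, Kharlamov [10] found the subsystem that replaces the Appelrot classes I–III. We denote it, and its extension to arbitrary $\varepsilon$, by $\mathcal N$. We know of no published separation for $\mathcal M_1,\mathcal M_2,\mathcal M_3$ with $\varepsilon\ne0$, or for $\mathcal N$ even with $\varepsilon=0$.

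The aim of this paper is to integrate these systems. Proposition 6 treats $\mathcal M_1$ and $\mathcal N$ together, Proposition 7 treats $\mathcal M_2$, and Proposition 8 treats $\mathcal M_3$. Proposition 9 determines the regular integral manifolds of $\mathcal M_1$, $\mathcal N$ and $\mathcal M_2$.

The use of lines on two quadrics to integrate Hamiltonian systems goes back to Knörrer [11]. We also use the polynomial triples of Jacobi and Mumford [12]. Section 4 is modelled on the reduction of the Kowalevski top to the Neumann system [13].

## 2. Auxiliary identities

A prime denotes $d/d\tau$, where $\tau$ is twice the time, and $\partial$ denotes the derivative of a function of one variable. Let $E$ be an identity matrix, and put

$$\hat Mx=M\times x,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad D=\operatorname{diag}(b^2,a^2),\qquad \Gamma=\tilde\gamma_3 .$$

Put $p_j=e_j+\varepsilon M\times e_j$, so that $\tilde x_j=p_j\cdot x$. Introduce the $3\times2$ matrices $F=(\alpha,\beta)$ and $P=(p_1,p_2)$.

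For $x=\alpha,\beta,\gamma$, equations (1.1) give

$$M'=(M_3+\lambda)M\times e_3+e_1\times\tilde\alpha+e_2\times\tilde\beta,\qquad x'=x\times\Omega,\qquad (M\cdot x)'=x\cdot(p_1\times\alpha+p_2\times\beta),$$

where $\Omega=M+(M_3+\lambda)e_3+\varepsilon(\alpha\times e_1+\beta\times e_2)$. Hence

$$\begin{gathered}
Jw'=(M_3+\lambda)w+(\tilde\alpha_3,\tilde\beta_3),\qquad \omega'=J(\tilde\gamma_1,\tilde\gamma_2),\qquad \Gamma'=w\cdot\omega',\\
M_3'=\tilde\alpha_2-\tilde\beta_1,\qquad \omega_\gamma'=b^2\tilde\alpha_2-a^2\tilde\beta_1 .
\end{gathered}\tag{2.1}$$

The formula for $\Gamma'$ follows from $\tilde\gamma=\gamma+\varepsilon(\omega_1\beta-\omega_2\alpha)$.

**Proposition 1.** *For fixed $h,g$, the vectors $\alpha,\beta$ are rational functions of $w,\omega,\Gamma,M_3$ and their derivatives. The only nonconstant denominator is $1+\varepsilon^2|M|^2$.*

*Proof.* We have $\omega_\gamma=M\cdot\tilde\gamma=M_3\Gamma-w\cdot J\omega'$. Since $a\neq b$, the integrals $H,G$ determine $\tilde\alpha_1,\tilde\beta_2$, and (2.1) determines the other components of $\tilde\alpha,\tilde\beta$. It remains to invert $E-\varepsilon\hat M$. ∎

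Introduce the following functions of a parameter $t$:

$$\kappa=t(1+\varepsilon^2t),\qquad \rho=M_3+\frac{\lambda}{1+\varepsilon^2t},\qquad B=(B_1,B_2)=F+tP,\qquad v=B^TM=\omega+tw,$$
$$n=B_1\times B_2-\kappa\rho M=\gamma+t\,[\alpha\times p_2+p_1\times\beta-(M_3+\lambda)M]+t^2p_3,$$
$$R(t,z)=n(t)\cdot n(z)-t(1+\varepsilon^2z)\,v(t)\cdot v(z).$$

Let $N(t)=p_3\cdot n-\varepsilon^2t\,w\cdot v$ be the coefficient of $z^2$ in $R(t,z)$. Expansion with the help of (1.2) gives

$$\begin{gathered}
N=t^2+\tfrac12(|w|^2-h)t+\Gamma,\qquad R(0,z)=\Gamma z^2+\tfrac12(|\omega|^2-g)z+a^2b^2,\\
R(t,z)-R(z,t)=(z-t)\,v(t)\cdot v(z),\qquad R(t,t)=|n|^2-\kappa|v|^2=\Phi(t),\\
T_0(t):=|B_1|^2+|B_2|^2-\kappa(|M|^2+M_3^2)-2\lambda tM_3=2t^2-ht+a^2+b^2 .
\end{gathered}\tag{2.2}$$

In $R(t,t)=\Phi(t)$, every coefficient except $d$ follows from the preceding three formulas. To check $d$, put $t=-\varepsilon^{-2}$. Then $(B_1+iB_2)\cdot(B_1+iB_2)=2tZ$ and $T_0^2-4R(t,t)=4t^2K$. The case $\varepsilon=0$ follows by continuity.

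For any $s\ne0$,

$$\begin{gathered}
M\times n(t)+\tfrac ts B(s)Jv(t)=\tfrac{t-s}{s}FJv(t),\\
B(s)^Tn(t)+t\big(\lambda+(1+\varepsilon^2s)M_3\big)v(t)=(t-s)Jv'(t).
\end{gathered}\tag{2.3}$$

The first identity is equivalent to $M\times n+BJv=0$. The second is affine in $s$. It is immediate for $s=t$ and follows from (2.1) for $s=0$.

**Proposition 2.** *Suppose that a tuple $(B,n,v,\kappa,\rho,\mu)$ with $\mu\neq0$ satisfies*

$$\begin{gathered}
B^TB-\kappa\rho^2E=\mu E+\frac\kappa\mu(Jv)(Jv)^T,\qquad B^T\hat M-\rho JB^T=-\frac1\mu(Jv)n^T,\\
BB^T+\kappa\hat M^2=\mu E-\frac1\mu nn^T .
\end{gathered}\tag{2.4}$$

*For $\varphi\in\mathbb R^3$ and $\chi\in\mathbb R^2$ put $\varphi_1=M\times\varphi+B\chi$, $\chi_1=B^T\varphi-\kappa\rho J\chi$ and $c=n\cdot\varphi-\kappa Jv\cdot\chi$. Then*

$$B^T\varphi_1-\rho J\chi_1=\mu\chi-\frac c\mu Jv,\qquad |\chi_1|^2-\kappa|\varphi_1|^2=\mu(|\varphi|^2-\kappa|\chi|^2)-\frac{c^2}\mu .$$

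*Proof.* Expand the left-hand sides and substitute (2.4). ∎

The tuple $(P,p_3,w,\varepsilon^2,M_3,1)$ satisfies (2.4) identically. Take $\varphi=n(t)$ and $\chi=tJv(t)$. Letting $s\to\infty$ in (2.3), we find $\varphi_1=-FJv$, $\chi_1=-Jv'$ and $c=N$. Thus on the whole phase space

$$P^TFJv+M_3v'=NJw-tJv,\qquad \Phi=|v'|^2+N^2-v\cdot(t+\varepsilon^2D)v .\tag{2.5}$$

Suppose that $\Phi$ has simple roots $t_1,\dots,t_4$, and write $[Y]=\sum_jY(t_j)/\partial\Phi(t_j)$. On the six-dimensional space $\mathcal V=\mathbb R[z]/(\Phi)\oplus\mathbb R^2$ consider the form

$$\langle(Y,\eta),(\hat Y,\hat\eta)\rangle=[Y\hat Y]+\eta\cdot\hat\eta .$$

To a phase point attach the vectors

$$y(t)=(Y_t,\,v(t))=y_0+ty_1,\qquad Y_t(z)=\frac{R(t,z)-\Phi(z)}{t-z},$$

and the plane $l=\operatorname{span}(y_0,y_1)$. By (2.2),

$$\begin{aligned}
y_0&=\big(z^3-hz^2+(d-\Gamma)z-\tfrac12(g+|\omega|^2),\ \omega\big),\\
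y_1&=\big(z^2-\tfrac12(h+|w|^2)z+\Gamma-w\cdot\omega,\ w\big).
\end{aligned}\tag{2.6}$$

**Proposition 3.** *The plane $l$ is isotropic and determines $w,\omega,\Gamma$ rationally. The map $\iota(\eta)=(-\eta\cdot v(z),\eta)$ is an isometry of $\mathbb R^2$ onto a complement of $l$ in $l^\perp$, and $y(t)'=\iota(v'(t))$.*

*Proof.* At the roots of $\Phi$ we have $Y_t=R(t,z)/(t-z)$. The residue theorem and (2.2) give

$$\begin{gathered}
[Y_t]=1,\qquad [zY_t]=t,\qquad [z^2Y_t]=t^2-N,\\
[Y_t^2]=-|v|^2,\qquad [(z-t)Y_t^2]=N^2-\Phi(t).
\end{gathered}\tag{2.7}$$

So $l$ is isotropic, and $y_0,y_1$ is its basis dual to the functionals $[Y],[zY]$. The assertions about $\iota$ follow from (2.7) and $[1]=[z]=[z^2]=0$. Finally, differentiate (2.6) and use $\Gamma'=w\cdot\omega'$. ∎

## 3. The first system and its extension to nonzero gyrostatic momentum

For $\kappa\ne0$ define an operator on $\mathbb R^3\oplus\mathbb R^2$ by

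$$L(t)(\varphi,\chi)=(M\times\varphi+B\chi,\ \kappa^{-1}B^T\varphi-\rho J\chi).$$

It is skew-adjoint for the form $|\varphi|^2-\kappa|\chi|^2$. Its Pfaffian kernel vector $(n,Jv)$ has square $\Phi$. Hence $\det(\zeta-L)=\zeta\kappa^{-2}\mathcal E(t,\kappa\zeta^2)$, where

$$\mathcal E(t,\mu)=\mu^2-T(t)\mu+\Phi(t),\qquad T=T_0-\frac{\lambda^2t}{1+\varepsilon^2t}.$$

The curve $\mathcal E=0$ is a quotient of the spectral curve of [1, 3]. Its singular points $(s,\mu)$ give the critical motions

$$\mathcal E=\mathcal E_\mu=\mathcal E_t=0,\qquad d\mathcal E=0,\tag{3.1}$$

where $d$ is the differential on the phase space. For $\lambda\ne0$ these equations define $\mathcal N$. For $\lambda=0$ they define $\mathcal M_3$, because $T^2-4\Phi$ is then a quadratic polynomial with discriminant $4L_3$.

Fix real numbers $s\ne0$, $\mu\ne0$ and $\nu$ such that $\nu(1+\varepsilon^2s)=\lambda$. Let $\mathcal J=\mathcal J(s,\mu,\nu)$ be the set where (2.4) and

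$$\mu M=\rho n+Bv,\qquad n\cdot M=\mu\rho\tag{3.2}$$

hold at $t=s$, with $\rho=M_3+\nu$. These are the invariant relations that we shall use. Put

$$\Pi_a(t)=t(t-s)+\frac{\mu t-a^2(t-s)}{s},\qquad \Pi_b(t)=t(t-s)+\frac{\mu t-b^2(t-s)}{s}.$$

**Proposition 4.**

1. *If $\kappa(s)\ne0$, the solution set of (3.1) at $(s,\mu)$ is $\mathcal J$, possibly together with planar motions $\alpha_3=\beta_3=0$, $w=0$.*
2. *If $\lambda=0$ and $s=-\varepsilon^{-2}$, the sets $\mathcal J$ fill $\mathcal M_1\setminus\{B(s)=0\}$.*
3. *On $\mathcal J$,*

$$\Phi(t)=\Pi_a\Pi_b+\nu^2t(t-s)\big[(1+\varepsilon^2s)(t-s)+\varepsilon^2\mu\big].\tag{3.3}$$

*If this polynomial has simple roots, then $\mathcal J$ is compact and invariant, and no planar motion lies on its level.*

*Proof.* 1. Put $m=\mu/\kappa$ and $\mathcal G=L^3-mL$ at $t=s$. We have

$$\kappa^{-2}\mathcal E=m^2-\tfrac m2\operatorname{tr}L^2+\tfrac18(\operatorname{tr}L^2)^2-\tfrac14\operatorname{tr}L^4 .$$

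If $\mathcal E=\mathcal E_\mu=0$, the characteristic polynomial is $\zeta(\zeta^2-m)^2$. Then $\mathcal G^2=0$ and $d\mathcal E=-\kappa^2\operatorname{tr}(\mathcal G\,dL)$.

Relations (2.4) are the blocks of the statement that $E-L^2/m$ is the orthogonal projection onto $(n,Jv)$, a vector of square $\mu^2$. They are therefore equivalent to $\mathcal E=\mathcal E_\mu=0$, $\mathcal G=0$, and they imply (3.1). They also imply (3.2), which expresses the vanishing of the derivatives of $\mathcal E$ in $M$ and $\rho$ at fixed $B$.

Conversely, assume (3.1) and write $\mathcal G(\varphi,\chi)=(c\times\varphi+A\chi,\ \kappa^{-1}A^T\varphi-c_0J\chi)$. From $\mathcal G^2=0$ we get

$$AA^T=-\kappa\hat c^{\,2},\qquad A^TA=\kappa c_0^2E .$$

Varying $M$, and rotating the pair $\alpha,\beta$, we get

$$\kappa(c+c_0e_3)=\varepsilon s(e_1\times A_1+e_2\times A_2),\qquad \alpha\times A_1+\beta\times A_2=0 .$$

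The first two components of the first equation give $\kappa^2(c_1^2+c_2^2)=\varepsilon^2s^2|A^Te_3|^2$. On the other hand, $|A^Te_3|^2=\kappa(c_1^2+c_2^2)$. Since $\kappa-\varepsilon^2s^2=s\ne0$, it follows that $A^Te_3=0$. The second equation gives $A^T\gamma=0$.

If $\gamma$ is not parallel to $e_3$, then $\operatorname{rank}A\le1$. This forces $c_0=0$, $A=0$ and $c=0$. The set (3.1) is invariant. By analyticity, each trajectory in it either satisfies $\mathcal G\equiv0$ or has $\gamma\parallel e_3$ identically. In the latter case $\Omega\parallel e_3$, and the motion is planar.

2. Here $\kappa=0$, and $Z=0$ means $B^TB=\mu E$ for some $\mu\ge0$. If $\mu>0$, put $\rho=n\cdot M/\mu$. The remaining relations then hold because $B_1/\sqrt\mu$, $B_2/\sqrt\mu$, $n/\mu$ is a positive orthonormal frame.

3. In both cases

$$\Phi(s)=\mu^2,\qquad T_0(s)=2\mu+s\lambda\nu,\qquad \partial\Phi(s)=\mu(\partial T_0(s)-\nu^2).$$

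For $\kappa\ne0$ these are the first three equations of (3.1). For $\kappa=0$ the first two are immediate. For the third, use $\partial\kappa(s)=-1$, (2.2) and (3.2):

$$\partial\Phi-\mu\,\partial T_0=2M_3\,n\cdot M+|v|^2-\mu(|M|^2+M_3^2)=-\mu\nu^2 .$$

Thus $T_0=\Pi_a+\Pi_b+\lambda\nu t$. The polynomial $\Phi-\Pi_a\Pi_b$ has $t^3$-coefficient $\lambda\nu$, vanishes at $0$ and $s$, and has derivative $\varepsilon^2s\mu\nu^2$ at $s$. This proves (3.3).

On a planar motion $v\equiv0$, so $\Phi=N^2$ by (2.5). When the roots are simple, invariance follows from part 1 if $\kappa\ne0$. If $\kappa=0$, it follows because $\mu$ and $\nu^2$ are functions of the integrals. Finally, $\mathcal J$ is closed in a compact energy level. ∎

Write $v_s=v(s)$ and $C=s\nu$. Define a self-adjoint operator on $\mathcal V$ by

$$X(Y,\eta)=(x(z)Y,\ D\eta),\qquad x(z)=sz+\frac{\mu z}{z-s}.$$

**Proposition 5.** *Let $\Phi$ have simple roots. On $\mathcal J$ the form $\langle Xy,y\rangle$ vanishes on $l$, and*

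$$Xy(t)\equiv\iota(CJv')\pmod l .\tag{3.4}$$

*In coordinates,*

$$CJv'=(D-\mu-st)v+\frac s\mu Y_t(s)\,v_s+s(N-\mu)w,\qquad 2\nu M_3=|w|^2-\nu^2-\frac{|v_s|^2}{\mu}.\tag{3.5}$$

*Proof.* Apply Proposition 2 at $s$ to $\varphi=n(t)$, $\chi=\frac tsJv(t)$. The vectors $\varphi_1,\chi_1$ are given by (2.3), and $c=R:=R(t,s)$. Since $F^TFJ=JD$, we obtain

$$(t-s)\Big(\frac1sJDv+P^TFJv+\rho v'\Big)=\frac{\mu t}{s}Jv-\frac R\mu Jv_s,$$
$$(t-s)^2\Big(|v'|^2-\big(\tfrac1s+\varepsilon^2\big)v\cdot Dv\Big)=\mu\Big(\Phi-\frac{t(t-s)}{s}|v|^2\Big)-\frac{R^2}{\mu}.$$

Eliminate $P^TFJv$ and $|v'|^2$ by (2.5). Since $R=\mu^2+(t-s)Y_t(s)$, the first equation becomes the first formula of (3.5). The second becomes

$$v\cdot(D-x(t))v+s(N^2-\Phi)+s\,\frac{\mu\Phi-R^2/\mu}{(t-s)^2}=0 .\tag{3.6}$$

We have

$$x(z)-x(t)=s(z-t)\Big(1-\frac{\mu}{(z-s)(t-s)}\Big),\qquad \Big[\frac{(z-t)Y_t^2}{z-s}\Big]=\frac{R^2/\mu^2-\Phi(t)}{t-s}.$$

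Together with (2.7), this shows that the left-hand side of (3.6) is $\langle Xy(t),y(t)\rangle$.

Hence $Xy(t)=c_0y_0+c_1y_1+\iota(\eta)$ for some $c_0,c_1,\eta$. By (2.7) and $[Y_t/(z-s)]=-Y_t(s)/\mu^2$,

$$c_0=[xY_t]=st+\mu-\frac s\mu Y_t(s),\qquad c_1=[zxY_t]=s(t^2-N)+\mu(t+s)-\frac{s^2}{\mu}Y_t(s).$$

Therefore $\eta=Dv-c_0\omega-c_1w=CJv'$. The formula for $M_3$ is the scalar product of the first equation of (3.2) with $M$. ∎

Now let $\nu\neq0$. This covers $\mathcal N$, and $\mathcal M_1$ outside its intersection with $\mathcal M_3$. The characteristic polynomial of $X$ is

$$f(x)=(x-a^2)(x-b^2)\prod_{j=1}^4(x-x(t_j)).$$

By (3.3), $t_j=\theta(x(t_j))$, where $\theta(x)=-\varepsilon^2x-(x-a^2)(x-b^2)/C^2$. Consequently

$$f=C^4(x-a^2)(x-b^2)\Big(\theta(\theta-s)+\frac{\mu\theta-x(\theta-s)}{s}\Big).$$

Call the level *regular* if the roots $r_1,\dots,r_6$ of $f$ are distinct. Number them so that $r_6=b^2$, and fix a complex orthonormal eigenbasis of $X$.

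Below, formulas with denominators hold outside a discrete set of instants. Branches of radicals are chosen at the initial point and continued along the motion.

**Proposition 6.** *On a regular level put $y=M_1y_0-\omega_1y_1$. Let $u_1,u_2$ be the roots of the quadratic polynomial $\dfrac{f(x)}{x-b^2}\langle(x-X)^{-1}y,y\rangle$. Then*

$$(u_1-u_2)u_1'=\frac2C\sqrt{-f(u_1)},\qquad (u_2-u_1)u_2'=\frac2C\sqrt{-f(u_2)} .\tag{3.7}$$

*Let $U=(x-u_1)(x-u_2)$, and let $V$ be the linear polynomial with $V(u_i)=-\sqrt{-f(u_i)}/(u_i-b^2)$. The plane $l$ is spanned by the vectors with coordinates*

$$\begin{gathered}
y^j=\sqrt{\frac{(r_j-b^2)U(r_j)}{\partial f(r_j)}},\qquad \hat y^j=y^j\,\frac{V(r_j)}{U(r_j)}\qquad(j\le5),\\
y^6=0,\qquad \hat y^6=\frac1{\sqrt{U(b^2)}} .
\end{gathered}\tag{3.8}$$

*All phase variables are rational functions of the radicals $\sqrt{u_i-r_j}$.*

*Proof.* We first show that the map $l\to l^\perp/l$ induced by $X$ is invertible outside a discrete set of instants. It is never zero, because $X$ has no isotropic eigenvectors. Suppose that it has rank one on an interval, with kernel vector $\mathbf k$. By (3.4), $l=\operatorname{span}(\mathbf k,X\mathbf k)$ and $\mathbf k'=c_1\mathbf k+c_2X\mathbf k$. Here $c_2\not\equiv0$, since $l$ is not constant. We have $\langle X^i\mathbf k,\mathbf k\rangle=0$ for $i\le3$. Differentiation gives the same for $i=4$, and then for $i=5$. Since the $r_j$ are distinct, $\mathbf k=0$, a contradiction.

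Consider on $l$ the bilinear form $\ell_x=\langle(x-X)^{-1}\cdot,\cdot\rangle$. As $x\to\infty$ it equals $x^{-3}\langle X\cdot,X\cdot\rangle+O(x^{-4})$. Its residues have rank at most one. Hence $\det\ell_x$ is a nonzero multiple of $1/f(x)$. In particular, no coordinate vanishes on $l$, and so $y\ne0$.

Normalize $y$ by $\langle Xy,Xy\rangle=1$. Choose $\hat y\in l$ with $X\hat y\equiv J^{-1}Xy\pmod l$, where $J$ acts on $l^\perp/l$ through $\iota$. Since $y^6=0$, the matrix of $f\ell_x$ in this basis is

$$\begin{pmatrix}(x-b^2)U&(x-b^2)V\\(x-b^2)V&W\end{pmatrix},\qquad (x-b^2)UW-(x-b^2)^2V^2=f .$$

Here $U$ and $W$ are monic of degrees 2 and 3, and $\deg V\le1$. The determinant identity gives $V(u_i)$, and the residues of $\ell_x$ give (3.8).

By (3.4), $Cy'=X\hat y+c_1y+c_2\hat y$. The sixth coordinate shows that $c_2=-b^2$. Therefore

$$CU'=2(x-b^2)V+2c_1U .$$

Putting $x=u_i$ gives (3.7).

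The denominators do not vanish identically. We have $U(b^2)W(b^2)=\partial f(b^2)\ne0$. If $y^j\equiv0$ for some $j\le5$, the equation for $y'$ gives $\hat y^j\equiv0$, which was excluded. If $u_1\equiv u_2$, the equation for $U'$ makes this common value a root of $f$, which has just been excluded.

Finally, $l$ determines $w,\omega,\Gamma$, formula (3.5) determines $M_3$, and Proposition 1 determines $\alpha,\beta$. ∎

## 4. The second system

Let $\lambda=0$, $\varepsilon\neq0$ and $s=-\varepsilon^{-2}$. Since $\Phi(s)=|n(s)|^2$, the set $\mathcal M_2$ is given by $\operatorname{rank}B(s)\le1$. On it $\partial\Phi(s)=|v_s|^2$. Put

$$f_1(x)=\frac{\Phi(x)}{x-s},\qquad f_2(x)=(x+\varepsilon^2a^2)(x+\varepsilon^2b^2),\qquad f=f_1f_2 .$$

Call the level *regular* if both $\Phi$ and $f$ have simple roots. Then $v_s\ne0$, and the rows of $B(s)$ are parallel to $v_s$. The second identity of (2.3), written for $B(s)^Tn(t)$ and for $F^Tn(s)$, gives

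$$v'(t)=q(t)\vartheta,\qquad \vartheta=\frac{Jv_s}{|v_s|},\qquad M_3=-\frac{q(s)}{|v_s|},\tag{4.1}$$

where $q$ is linear in $t$.

Since $R(t,s)=0$, the plane $l$ lies in $\mathcal W\oplus\mathbb R^2$, where $\mathcal W=\{Y:Y(s)=0\}$. The space $\mathbb R[z]/(\Phi)$ has signature $(2,2)$, and $\partial\Phi(s)>0$. So $\mathcal W$ has one positive and two negative squares. The operator $X_2(Y,\eta)=(zY,-\varepsilon^2D\eta)$ on $\mathcal W\oplus\mathbb R^2$ has characteristic polynomial $f$; let $r_1,\dots,r_5$ be its roots. By (2.5) and (2.7),

$$\langle X_2y(t),y(t)\rangle+q(t)^2=0 .\tag{4.2}$$

Define $\xi\in\mathbb R^2$ by the identity $q(t)=\xi\cdot v(t)$.

**Proposition 7.** *On a nonstationary motion of a regular level, the eigenvalues $u_1,u_2$ of the real symmetric matrix $S=\xi\xi^T-\varepsilon^2D$ satisfy*

$$(u_1-u_2)u_1'=2\sqrt{f(u_1)},\qquad (u_2-u_1)u_2'=2\sqrt{f(u_2)} .\tag{4.3}$$

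*Let $U=(x-u_1)(x-u_2)$. In an orthonormal eigenbasis of $X_2$, the plane $l$ is spanned by the two vectors $(i=1,2)$ with coordinates*

$$\frac{\sqrt{f_1(u_i)}}{u_i-r_j}\sqrt{\frac{U(r_j)}{\partial f_1(r_j)}}\quad\text{if }f_1(r_j)=0,\qquad \frac{\sqrt{f_2(u_i)}}{u_i-r_j}\sqrt{\frac{-U(r_j)}{\partial f_2(r_j)}}\quad\text{if }f_2(r_j)=0 .\tag{4.4}$$

*All phase variables are rational functions of the radicals $\sqrt{u_i-r_j}$.*

*Proof.* We first check that $\det(w,\omega)\not\equiv0$, so that $\xi$ is defined. Regard $q$ as a linear form on $l$. If the determinant vanished identically, $l$ would contain a smoothly varying vector $(Y,0)\ne0$. By Proposition 3, $[(Y')^2]$ equals $q^2$ on this vector. But $Y'\perp Y$, and the form is nonpositive on $Y^\perp\subset\mathcal W$. So $q$ vanishes on this vector. By (4.2), $zY$ is then orthogonal to the projection of $l$ to $\mathcal W$, which is $Y^\perp$. Thus $Y$ is an isotropic eigenvector, which is impossible.

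Also $\xi\not\equiv0$. Otherwise $v'=0$ and $M_3=0$, and the motion is stationary by Proposition 1.

Choose $(Y^{(1)},e_1),(Y^{(2)},e_2)\in l$, where $e_1,e_2$ is the standard basis of $\mathbb R^2$. Then

$$[Y^{(i)}Y^{(j)}]=-\delta_{ij},\qquad [zY^{(i)}Y^{(j)}]=-S_{ij}.$$

Let $Y^{(0)}\in\mathcal W$ be the unit vector orthogonal to both, with its sign fixed by $(Y^{(0)},0)\equiv\iota(\vartheta)\pmod l$. Proposition 3 gives $(Y^{(i)})'=\xi_iY^{(0)}$. Differentiating $[zY^{(i)}Y^{(j)}]=-S_{ij}$, we find $[zY^{(0)}Y^{(j)}]=-\xi_j'$. Multiplication by $z$ therefore has the matrix

$$\begin{pmatrix}S&\xi'\\-\xi'^T&c\end{pmatrix}$$

for some number $c$. Hence

$$f_1(x)=(x-c)U(x)+\xi'^T\operatorname{adj}(x-S)\,\xi',\qquad f_2(x)=U(x)+\xi^T\operatorname{adj}(x-S)\,\xi .$$

For a unit eigenvector $o$ of $S$ with eigenvalue $u_1$ we get

$$f_1(u_1)=(u_1-u_2)(\xi'\cdot o)^2,\qquad f_2(u_1)=(u_1-u_2)(\xi\cdot o)^2,\qquad u_1'=2(\xi\cdot o)(\xi'\cdot o).$$

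The same holds for $u_2$, which proves (4.3).

The vector $(Y,o)\in l$ satisfies

$$(u_1-z)Y=(\xi'\cdot o)Y^{(0)},\qquad (u_1+\varepsilon^2D)o=(\xi\cdot o)\xi .$$

The squared coordinates of $Y^{(0)}$ and $\xi$ are the residues of

$$\Big[\frac{(Y^{(0)})^2}{x-z}\Big]=\frac U{f_1},\qquad \xi\cdot(x+\varepsilon^2D)^{-1}\xi=1-\frac U{f_2}.$$

This gives (4.4), up to a common factor in each vector.

Again no denominator vanishes identically. If $u_1\equiv u_2$, then $\xi$ is constant and $f_1$ has a double root. If $u_1$ is identically a root of $f_1$ or of $f_2$, then $Y$ or $o$, respectively, is a constant eigenvector. In either case $\xi\cdot o=\xi'\cdot o=0$, so $f_1$ and $f_2$ have a common root.

The last assertion follows from Proposition 3, formula (4.1) and Proposition 1. ∎

## 5. The third system

Let $\lambda=\nu=0$, and suppose that $\Phi=\Pi_a\Pi_b$ has simple roots. Put

$$\Lambda(u)=\frac{a^2-b^2}{s}\big(\mu-(u-s)^2\big).$$

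**Proposition 8.** *On every motion in $\mathcal J(s,\mu,0)$ with $M_1M_2\not\equiv0$, the real variables*

$$u_1=-\frac{M\cdot\alpha}{M_1},\qquad u_2=-\frac{M\cdot\beta}{M_2}$$

*satisfy the independent equations*

$$\begin{aligned}
s\mu\,u_1'^2&=\big(\mu-(u_1-s)^2\big)\big(\mu(u_1^2+\varepsilon^2a^2s)-a^2(1+\varepsilon^2s)(u_1-s)^2\big),\\
s\mu\,u_2'^2&=\big(\mu-(u_2-s)^2\big)\big(\mu(u_2^2+\varepsilon^2b^2s)-b^2(1+\varepsilon^2s)(u_2-s)^2\big).
\end{aligned}\tag{5.1}$$

*The phase variables are recovered from Proposition 1 and the relations*

$$\begin{gathered}
v(u_1)=\big(0,\sqrt{\Lambda(u_1)}\big),\qquad v(u_2)=\big(\sqrt{-\Lambda(u_2)},0\big),\qquad N(u_1)=\Pi_a(u_1),\\
M_3=\frac{s(u_1-u_2)}{\mu(a^2-b^2)}\;v_s\cdot Jw' .
\end{gathered}\tag{5.2}$$

*Proof.* Since $x(z)-a^2=s\Pi_a(z)/(z-s)$, and similarly for $b$, the operator $X$ has two nondegenerate three-dimensional eigenspaces. By (3.4), $l$ is $X$-invariant. Being isotropic, it meets each eigenspace in a line. The second coordinate of $\mathbb R^2$ belongs to $a^2$ and the first to $b^2$. So these lines are spanned by $y(u_1)$ and $y(u_2)$.

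Thus $Y_{u_1}$, and hence $R(u_1,z)$, is divisible by $\Pi_b(z)$. From $R(u_1,u_1)=\Phi(u_1)$ we get $R(u_1,z)=\Pi_a(u_1)\Pi_b(z)$. Hence

$$N(u_1)=\Pi_a(u_1),\qquad Y_{u_1}=\Pi_b(z)\Big(z+u_1-s+\frac{\mu-a^2}{s}\Big).\tag{5.3}$$

Since $\Pi_b-\Pi_a=(a^2-b^2)(z-s)/s$, isotropy gives $|v(u_1)|^2=\Lambda(u_1)$. The same argument applies to $u_2$ with $a$ and $b$ interchanged.

We compute the square of the total derivative of $y(u_1)$ in two ways. By Proposition 3 and (2.5), it equals

$$|v'(u_1)|^2=\Pi_a(\Pi_b-\Pi_a)+(u_1+\varepsilon^2a^2)\Lambda ,$$

where $v'(u_1)=\omega'+u_1w'$ and the polynomials are evaluated at $u_1$. By (5.3), it also equals

$$u_1'^2\Big(\frac{a^2-b^2}{s}+\frac{(\partial\Lambda)^2}{4\Lambda}\Big)=\frac{a^2-b^2}{s}\,\frac{\mu\,u_1'^2}{\mu-(u_1-s)^2}.$$

Equating the two expressions gives (5.1).

Finally, take the scalar product of the first equation of (3.2) with $p_3$. Using (2.1), we get

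$$\Big(\mu-\frac{Y_{u_1}(s)-Y_{u_2}(s)}{u_1-u_2}\Big)M_3=v_s\cdot Jw' .$$

By (5.3), the factor on the left is $\mu(a^2-b^2)/(s(u_1-u_2))$. ∎

## 6. Existence of motions and the number of tori

Consider a regular level of Section 3 or Section 4. Assign a sign $\delta=\pm1$ to each real root of the corresponding polynomial $f$. The two roots that come from $D$ receive $+1$. A root that comes from a root $t_j$ of $\Phi$ receives $\operatorname{sign}\partial\Phi(t_j)$.

Associate with the level a pair of quadratic forms in six variables:

- in Section 3, $Q_1=\langle y,y\rangle$ and $Q_2=\langle Xy,y\rangle$ on $\mathcal V$;
- in Section 4, $Q_1=\langle y,y\rangle$ and $Q_2=\langle X_2y,y\rangle+q^2$ on $\mathcal W\oplus\mathbb R^2\oplus\mathbb R$, where $q$ is the last coordinate.

**Proposition 9.** *A regular integral manifold of $\mathcal M_1$, $\mathcal N$ or $\mathcal M_2$ is homeomorphic to the set of real lines on $\{Q_1=Q_2=0\}\subset\mathbb P^5$. It is nonempty if and only if all partial sums of the signs $\delta$, taken in increasing order of the roots of $f$, belong to $\{0,1,2\}$. In that case it consists of $1$, $2$ or $4$ two-dimensional tori, according as $\Phi$ has $0$, $2$ or $4$ real roots.*

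We use two known facts about a real pencil of quadrics in $\mathbb P^5$ with six distinct singular members.

**(A)** The lines on its base locus form a torsor under the Jacobian of the genus two curve branched at the singular members [14]. If this curve has $r\ge1$ real ovals, its real Jacobian consists of $2^{r-1}$ tori [15].

**(B)** A real line exists exactly when $xQ_1-Q_2$ has a two-dimensional isotropic subspace over $\mathbb R(x)$ [16]. A form over $\mathbb R(x)$ in at least three variables is isotropic if it is indefinite for almost all real $x$ [17]. Applying the latter statement twice, we see that a real line exists exactly when the signature of $xQ_1-Q_2$ lies in $\{-2,0,2\}$ for almost all $x$.

*Proof.* Start with Section 3. The $Q_1$-isotropic planes on which $[Y]$ and $[zY]$ are independent are exactly the planes (2.6), with arbitrary $w,\omega,\Gamma$. We call this set the chart. Formulas (3.5) and $\Gamma'=w\cdot\omega'$ express $M_3$ and all derivatives polynomially in $w,\omega,\Gamma$. So Proposition 1 gives a rational left inverse $\Psi$ of the map from phase points to planes. It has no real poles. We show that every real line is obtained.

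Let $\mathcal S$ be the complex variety of pairs consisting of regular parameters $(a^2,b^2,\varepsilon,s,\mu,\nu)$ and a line of the base locus in the chart. By (A), $\mathcal S$ is irreducible of dimension $8$. Consider the point

$$\varepsilon=0,\quad s=-1,\quad \mu=2,\quad \nu=1,\quad M=e_1,\quad \alpha=e_1-e_3,\quad \beta=2e_2 .$$

It satisfies (2.4), and $\Phi=t^4+5t^3+11t^2+11t+8$. A multiple root would make $\Phi$ a square or would be an integer; both are easily excluded. The relation $t_j=\theta(x(t_j))$, with $\theta(a^2)=\theta(b^2)=0$, then shows that the level is regular.

For nearby $(\varepsilon,s,\mu)$, the operators $L$ satisfying (2.4) form an adjoint orbit of dimension $10-4=6$. Each of them determines $M,F,\nu$. The condition $\alpha\cdot\beta=0$ removes one of these nine parameters. Indeed, simultaneous rotation about $e_3$ and of the pair $(\alpha,\beta)$ preserves the family and changes $\alpha\cdot\beta$ at a nonzero rate.

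Thus actual phase points give a subset of $\mathcal S$ of real dimension $8$, which is Zariski dense. On this subset, $\Psi$ satisfies the geometric integrals, (2.4) and (3.2), and reproduces $w,\omega,\Gamma$. These are algebraic identities, so they hold on $\mathcal S$ wherever $\Psi$ is defined. Every real line in the chart therefore comes from $\mathcal J$.

A real line outside the chart contains a vector $(c_1z+c_0,\,0)$ with $\mu c_1^2=(c_1s+c_0)^2$. So it passes through one of at most two points. The lines through a point are cut out by two conics in a plane. There are finitely many of them, since an abelian surface contains no rational curves. Hence the chart is dense in the surface of real lines. The image of the compact set $\mathcal J$ is therefore the whole surface.

For $\mathcal M_2$, use the plane spanned by the vectors $(y(t),q(t))$. It lies on both quadrics by (4.2). Differentiating the second identity of (2.5) gives

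$$q'=\vartheta\cdot\big((t+\varepsilon^2D)v-Nw\big).$$

This holds where $M_3\ne0$, since then $q\ne0$. It holds everywhere by continuity in the pairs $(M,B(s))$ with $\operatorname{rank}B(s)=1$. Together with (4.1) and Proposition 1, it again gives a left inverse.

The parameters are now $a^2,b^2,\varepsilon,h,\sqrt{\partial\Phi(s)}$, so $\dim\mathcal S=7$. The triples $(\varepsilon,M,B(s))$ with $\operatorname{rank}B(s)=1$ and $\alpha\cdot\beta=0$ also depend on seven parameters. A regular point is

$$\varepsilon=1,\quad M=(1,0,1),\quad \alpha=(2,2,0),\quad \beta=(-1,1,1),\qquad f_1=x^3+10x^2+32x+24 .$$

So the same density argument applies when $\partial\Phi(s)>0$. Every real line lies in the chart, because $Q_2=c^2+q^2$ on the vectors $(c(z-s),0,q)$.

In both cases the signature of $xQ_1-Q_2$ equals $2\sum_{r_j<x}\delta_j-2$, where the sum is over real roots. The criterion follows from (B). If $\partial\Phi(s)<0$ in Section 4, the level is empty. The base locus then has no real line, and the sum of all signs is $3$, so the criterion fails as well.

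The pencil has two more real singular members than $\Phi$ has real roots; for $\mathcal M_2$ one of them is at infinity. The number of tori follows from (A). ∎

## 7. Conclusion

Formulas (3.7), (4.3) and (5.1) answer the separation question of [3] for $\mathcal M_1$, $\mathcal M_2$ and $\mathcal M_3$, for every $\varepsilon\ne0$. Formula (3.7) also integrates $\mathcal N$ for every $\lambda\neq0$ and every $\varepsilon$, including the undeformed subsystem of [10]. Proposition 9 determines the admissible regular values and the number of tori for $\mathcal M_1$, $\mathcal M_2$ and $\mathcal N$, with no lower bound on $|\varepsilon|$.

The separated variables for $\mathcal M_2$ and $\mathcal M_3$ are real. For $\mathcal M_1$ and $\mathcal N$ they are the roots of a real quadratic polynomial and may be complex conjugate. We have not treated the fourth subsystem, the exceptional levels ($\mu=0$, $s=\infty$, or multiple roots), or the types of the bifurcations that occur there.

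## References

1. V. V. Sokolov, A. V. Tsiganov, Lax pairs for the deformed Kowalevski and Goryachev–Chaplygin tops, *Theoret. and Math. Phys.* 131 (2002), 543–549.
2. A. I. Bobenko, A. G. Reyman, M. A. Semenov-Tian-Shansky, The Kowalewski top 99 years later, *Comm. Math. Phys.* 122 (1989), 321–354.
3. P. E. Ryabov, Phase topology of one nonclassical integrable problem of dynamics, arXiv:1302.2976.
4. M. P. Kharlamov, Extensions of the Appelrot classes for the generalized gyrostat in a double force field, *Regul. Chaotic Dyn.* 19 (2014), 226–244.
5. P. E. Ryabov, New invariant relations for the generalized two-field gyrostat, *J. Geom. Phys.* 87 (2015), 415–421.
6. P. E. Ryabov et al., Explicit determination of certain periodic motions of a generalized two-field gyrostat, arXiv:1512.09337.
7. M. P. Kharlamov, A. Y. Savushkin, Separation of variables and integral manifolds in one problem of motion of generalized Kowalevski top, arXiv:0803.0882.
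8. M. P. Kharlamov, Separation of variables in the generalized 4th Appelrot class, arXiv:0803.1024.
9. D. B. Zotev, Fomenko–Zieschang invariant in the Bogoyavlenskyi integrable case, *Regul. Chaotic Dyn.* 5 (2000), 437–457.
10. M. P. Kharlamov, Bifurcation diagrams and critical subsystems of the Kowalevski gyrostat in two constant fields, *Hiroshima Math. J.* 39 (2009), 327–350.
11. H. Knörrer, Geodesics on the ellipsoid, *Invent. Math.* 59 (1980), 119–143.
12. D. Mumford, *Tata Lectures on Theta II*, Birkhäuser, 1984.
13. L. Haine, E. Horozov, A Lax pair for Kowalevski's top, *Physica D* 29 (1987), 173–180.
14. X. Wang, Maximal linear spaces contained in the base loci of pencils of quadrics, *Algebr. Geom.* 5 (2018), 359–397.
15. B. H. Gross, J. Harris, Real algebraic curves, *Ann. Sci. École Norm. Sup.* (4) 14 (1981), 157–182.
16. M. Amer, *Quadratische Formen über Funktionenkörpern*, Dissertation, Mainz, 1976.
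17. E. Witt, Theorie der quadratischen Formen in beliebigen Körpern, *J. Reine Angew. Math.* 176 (1937), 31–44.
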